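\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand{\Yn}{\mathbf Y_n}

\title[Non-existence of Yamabe minimizers: an elementary proof]
{An elementary proof of the non-existence \\ of Yamabe minimizers on singular spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the sphere $\s^n$, $n\geq 3$, with a standard edge-cone spherical metric of cone angle greater than $2\pi$, has no Yamabe minimizer. Akutagawa and Mondello proved this for angles of at least $4\pi$ and conjectured it for the remaining ones. We cut the singular sphere into finitely many lunes, chosen by the intermediate value theorem, and fold the round sphere onto each of them. The argument also computes the Yamabe constant. It uses no regularity theory, isoperimetric inequality or symmetrization.
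\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Yamabe metric} on a closed manifold of dimension $n\geq 3$ is a metric that minimizes the normalized total scalar curvature in its conformal class. The infimum is the \emph{Yamabe constant} of the class, and by Aubin's inequality it never exceeds the constant $\Yn$ of the round sphere. In the smooth setting the infimum is always achieved, by the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP87}).

On singular spaces this can fail. Akutagawa, Carron and Mazzeo \cite{ACM14} obtained minimizers on stratified spaces whose Yamabe constant lies strictly below a threshold determined by the singularities, and Viaclovsky \cite{V10} found four-dimensional orbifolds, at the threshold, with no minimizer. For singularities of codimension two, the model is the sphere $\s^n_a=(\s^n,h_a)$, which has constant curvature one away from a great sphere $\s^{n-2}$ and cone angle $2\pi a$ along it. Mondello \cite{M17} showed that $h_a$ is a Yamabe metric if $a\leq 1$, and that the Yamabe constant is $\Yn$ if $a\geq 1$. Akutagawa and Mondello \cite{AM22} then proved that there is no minimizer for $a\geq 2$, and conjectured the same for $1<a<2$.

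Their proof has three ingredients. The first is the value of the Yamabe constant, which is obtained in \cite{M17} from an approximation of the two-dimensional cone by Cartan--Hadamard surfaces, Ros's product theorem for isoperimetric profiles, and symmetrization. The second is a gradient estimate for minimizers near the singular set, based on \cite{ACM15}. The third is a version of Aubin's lemma on coverings \cite{Au76} for the branched double cover $\s^n_a\to\s^n_{a/2}$, and this is the source of the restriction $a\geq 2$.

We give a direct proof that needs none of these ingredients and covers the conjectured range as well.

\begin{main}
Let $n\geq 3$ and $a>1$. Then $Y(\s^n,[h_a])=\Yn$, and there is no Yamabe minimizer on $(\s^n,h_a)$. In other words, $[h_a]$ contains no Yamabe metric.
\end{main}

The idea is the following. Let $u$ be a function whose mass $\int |u|^{2n/(n-2)}$ is one. If a lune of angle $2\pi\ell\leq\pi$ carries mass $m$, then folding the round sphere onto it shows that it carries energy at least $\Yn\,\ell^{2/n}m^{1-2/n}$. This is at least $\Yn\, m$ as soon as $m\leq\ell$. We show that $\s^n_a$ can always be cut into lunes with $m\leq \ell\leq\frac12$. The masses add up to $1$ and the numbers $\ell$ add up to $a>1$, so for positive $u$ the total energy is strictly greater than $\Yn$. Beyond basic properties of Sobolev spaces, we use only the conformal invariance of the Yamabe functional on the round sphere. Even the value of $\Yn$ and the form of its extremal functions play no role.

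The inequality on a single lune is known. Up to stereographic projection, it is a case of the sharp Sobolev inequality in convex cones of Lions, Pacella and Tricarico \cite{LPT88}, and it also follows from the case $a\leq 1$ of \cite{M17}. We reprove it by combining the classical even reflection with a stretching of the angle. Our first cut, into two halves of equal mass, is a familiar device in proofs of symmetry of minimizers; see Lopes \cite{L96} and Mari\c{s} \cite{Ma09}. For $1<a<2$ each half is conformal to the exterior of a convex wedge in $\R^n$, which relates this range to the work of Nobili and Violo \cite{NV24}. They study the sharp Sobolev inequality outside a convex set, and its equality case, through rearrangements and a relative isoperimetric inequality. What is new here, to our knowledge, is the decomposition into lunes adapted to $u$, which makes such tools unnecessary.

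Section 1 fixes the notation and recalls the proof of Aubin's inequality. Section 2 contains the two lemmas on lunes, from which the Main Theorem is deduced in Section 3. Section 4 records the consequence for the Sobolev inequality on the corresponding flat cone.

\section{Preliminaries}

Throughout, $n\geq 3$, $a\geq 1$, $p=\frac{2n}{n-2}$ and $c_n=\frac{4(n-1)}{n-2}$. Note that $\frac 2p=1-\frac 2n$.

\subsection*{Standard edge-cone spheres}
Write the points of $\s^n\subset\R^{n-1}\times\mathbb C$ as $(x\sin\rho,\,e^{i\theta}\cos\rho)$, with $\rho\in[0,\frac\pi2]$, $x\in\s^{n-2}$ and $\theta\in\R/2\pi\Z$. The singular set is $\Sigma=\{\rho=\frac\pi2\}$, and on the regular set $\Omega=\s^n\setminus\Sigma$ the metric is
$$h_a=d\rho^2+\sin^2\rho\,g_{\s^{n-2}}+a^2\cos^2\rho\,d\theta^2 .$$
In particular $h_1$ is the round metric. It is convenient to measure the angle around $\Sigma$ in full turns, by setting $t=a\theta/2\pi$. Then
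\begin{equation}\label{metric}
h_a=d\rho^2+\sin^2\rho\,g_{\s^{n-2}}+4\pi^2\cos^2\rho\,dt^2,\qquad t\in\R/a\Z ,
\end{equation}
and $a$ appears only as the length of the circle in which $t$ varies.

\subsection*{The Yamabe problem on edge-cone spheres}
We have $h_1\leq h_a\leq a^2h_1$, and the volume measures satisfy $d\mu_a=a\,d\mu_1$. Hence the Sobolev space of $\s^n_a$, that is, the completion of the Lipschitz functions, is the usual space $W^{1,2}(\s^n)$ with an equivalent norm. It embeds continuously in $L^p$. For $u\not\equiv0$ in this space we set
$$E_a(u)=\int_{\s^n}\big(c_n|du|_{h_a}^2+n(n-1)u^2\big)\,d\mu_a,\qquad
Q_a(u)=\frac{E_a(u)}{\|u\|^2_{L^p(\mu_a)}} .$$
The Yamabe constant is $Y(\s^n,[h_a])=\inf Q_a$. As in \cite{AM22}, a \emph{Yamabe minimizer} is a positive function $u\in W^{1,2}(\s^n)$ achieving this infimum, and $u^{4/(n-2)}h_a$ is then a Yamabe metric. By the very definition of $\Yn=Y(\s^n,[h_1])$,
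\begin{equation}\label{round}
\Yn\Big(\int_{\s^n}|v|^p\,d\mu_1\Big)^{1-\frac2n}\leq E_1(v)\qquad\text{for all } v\in W^{1,2}(\s^n),
\end{equation}
and $\Yn>0$ by the Sobolev embedding.

\begin{lemma}[Aubin's inequality]\label{aubin}
$Y(\s^n,[h_a])\leq\Yn$.
\end{lemma}

\begin{proof}
By \eqref{metric}, the subset $\{0<t<\frac12\}$ of $(\Omega,h_a)$ is isometric to an open hemisphere $H$ of the round sphere. Let $v\not\equiv0$ be a smooth function on $\s^n$ that vanishes near some point. There is a M\"obius transformation $\varphi$ such that $w=|\mathrm{Jac}\,\varphi|^{1/p}\,v\circ\varphi$ has compact support in $H$, and $Q_1(w)=Q_1(v)$ by conformal invariance. Regarding $w$ as a function on $\s^n_a$, extended by zero, we get $Y(\s^n,[h_a])\leq Q_1(v)$. Since $n\geq3$, such functions $v$ are dense in $W^{1,2}(\s^n)$, and the lemma follows.
\end{proof}

\section{Decomposition into lunes}

To an arc $I\subset\R/a\Z$ of length $|I|>0$ we associate the \emph{lune} $W_I=\{t\in I\}\subset\Omega$. Given $u\in W^{1,2}(\s^n)$, we denote its mass and its energy on $W_I$ by
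$$m(I)=\int_{W_I}|u|^p\,d\mu_a,\qquad
e(I)=\int_{W_I}\big(c_n|du|_{h_a}^2+n(n-1)u^2\big)\,d\mu_a .$$

\subsection*{Folding the round sphere onto a lune}
The first lemma concerns lunes that are no wider than a hemisphere.

\begin{lemma}\label{fold}
If $|I|\leq\frac12$, then $e(I)\geq\Yn\,|I|^{\frac2n}\,m(I)^{1-\frac2n}$.
\end{lemma}

\begin{proof}
We may assume that $I=[0,\ell]$, by a rotation, and that $u$ is Lipschitz, by density. In the coordinates \eqref{metric}, define
$$F:\s^n_1\to\s^n_a,\qquad F(\rho,x,t)=(\rho,x,2\ell|t|),\qquad -\tfrac12\leq t\leq\tfrac12 .$$
This map is well defined and continuous, since it takes the same value at $t=\pm\frac12$ and is the identity on $\Sigma$. It sends each of the two open hemispheres $\{0<\pm t<\frac12\}$ diffeomorphically onto the interior of $W_I$, with constant Jacobian $2\ell$. Moreover $F^*h_a\leq h_1$ on both of them, because $2\ell\leq1$. Therefore $v=u\circ F$ is Lipschitz and $|dv|_{h_1}\leq|du|_{h_a}\circ F$ almost everywhere. Changing variables on each hemisphere gives
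$$\int_{\s^n}|v|^p\,d\mu_1=\frac{m(I)}{\ell},\qquad E_1(v)\leq\frac{e(I)}{\ell},$$
and the claim follows from \eqref{round}.
\end{proof}

\subsection*{Cutting the circle}
The second lemma tells us where to cut.

\begin{lemma}\label{cut}
Let $a>1$ and let $m$ be a probability measure without atoms on $\R/a\Z$. Then the circle can be cut into finitely many arcs $I$, each satisfying
\begin{equation}\label{good}
m(I)\leq|I|\leq\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto m([s,s+\frac a2])$ is continuous and its values at $0$ and $\frac a2$ add up to $1$, so it takes the value $\frac12$. This cuts the circle into two arcs of mass $\frac12$ and length $\frac a2>\frac12$. It is thus enough to subdivide any arc $J$ with $m(J)\leq\frac12<|J|$.

If $|J|>1$, we cut off an end piece of length $\frac12$. This piece satisfies \eqref{good}, and the rest is an arc of the same kind as $J$. After finitely many steps and a rotation, we may assume that $J=[0,T]$ with $\frac12<T\leq1$.

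Every point $s$ of the interval $K=[T-\frac12,\frac12]$ cuts $J$ into two arcs of length at most $\frac12$. Consider the closed sets
$$A=\{s\in K:\ m([0,s])\leq s\},\qquad B=\{s\in K:\ m([s,T])\leq T-s\}.$$
Since $m(J)\leq\frac12$, we have $\frac12\in A$ and $T-\frac12\in B$. Since $m(J)\leq T$, we have $A\cup B=K$. As $K$ is connected, there is a point $s\in A\cap B$, and then both $[0,s]$ and $[s,T]$ satisfy \eqref{good}.
\end{proof}

\section{Singular spheres of cone angle greater than $2\pi$ and non-existence}

We now add up the contributions of the lunes.

\begin{theorem}\label{strict}
Let $a>1$ and $u\in W^{1,2}(\s^n)$, $u\not\equiv0$. Then $Q_a(u)\geq\Yn$, and the inequality is strict if $u>0$ almost everywhere.
\end{theorem}

\begin{proof}
Normalize $u$ so that $\int_{\s^n}|u|^p\,d\mu_a=1$. Its mass $m$ is then a probability measure on $\R/a\Z$, and it has no atoms because the level sets of $t$ have zero volume. Let $I_1,\dots,I_k$ be the arcs given by Lemma \ref{cut}. By Lemma \ref{fold} and \eqref{good},
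$$E_a(u)=\sum_{j}e(I_j)\;\geq\;\Yn\sum_j|I_j|^{\frac2n}\,m(I_j)^{1-\frac2n}\;\geq\;\Yn\sum_j m(I_j)=\Yn .$$
Since $\sum_j|I_j|=a>1=\sum_jm(I_j)$, some arc satisfies $|I_j|>m(I_j)$. If $u>0$ almost everywhere, this arc has positive mass, and so the second inequality is strict.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lemma \ref{aubin} and Theorem \ref{strict} give $Y(\s^n,[h_a])=\Yn$. By the strict inequality in Theorem \ref{strict}, no positive function achieves this value.
\end{proof}

\begin{rem}\label{sign}
The infimum is not achieved even if one drops positivity from the definition of a minimizer. Indeed, if $Q_a(u)=\Yn$ and $\|u\|_{L^p(\mu_a)}=1$, then $w=|u|$ also minimizes $Q_a$, so that
$$-c_n\Delta_{h_a}w+n(n-1)w=\Yn\,w^{p-1}\geq0$$
weakly on the smooth connected manifold $\Omega$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, a non-negative weak supersolution is either zero or positive almost everywhere. Hence $w>0$ almost everywhere, which contradicts Theorem \ref{strict}.
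\end{rem}

\section{The Sobolev inequality in a singular $\R^n$}

Endow $\R^n=\R^{n-2}\times\R^2$ with the flat cone metric $g_a=|dy|^2+dr^2+a^2r^2d\theta^2$, and let $D^{1,2}(\R^n)$ be the completion of $C^\infty_0(\R^n)$ for the norm $\|df\|_{L^2}$. The inequality below is due to Mondello \cite{M17}, and the absence of extremal functions was shown in \cite{AM22} for $a\geq2$.

\begin{prop}
Let $a>1$. Every non-zero $f\in D^{1,2}(\R^n)$ satisfies
$$\Yn\Big(\int_{\R^n}|f|^p\,d\mu_{g_a}\Big)^{1-\frac2n}<c_n\int_{\R^n}|df|^2_{g_a}\,d\mu_{g_a},$$
and $\Yn$ cannot be replaced by a larger constant.
\end{prop}

\begin{proof}
Let $\Phi:\R^n\to\s^n$ be the inverse of the stereographic projection from a point of $\Sigma$, and let $\omega=\big(2/(1+|y|^2+r^2)\big)^{(n-2)/2}$. The classical correspondence $u\mapsto f=\omega\,(u\circ\Phi)$ is a bijection from $W^{1,2}(\s^n)$ to $D^{1,2}(\R^n)$ which, for $a=1$, preserves both the $L^p$ norm and the energy. Since $\Phi$ preserves $\theta$ and $\omega$ does not depend on $\theta$, it also preserves the angular part of the energy:
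$$\int_{\s^n}\frac{(\partial_\theta u)^2}{\cos^2\rho}\,d\mu_1=\int_{\R^n}\frac{(\partial_\theta f)^2}{r^2}\,d\mu_{g_1}.$$
On both spaces, passing from $1$ to $a$ multiplies the measure by $a$ and the angular term of the integrand by $a^{-2}$. Hence $\|u\|_{L^p(\mu_a)}=\|f\|_{L^p(\mu_{g_a})}$ and $E_a(u)=c_n\int_{\R^n}|df|^2_{g_a}d\mu_{g_a}$. The statement now follows from the Main Theorem and Remark \ref{sign}.
\end{proof}

\end{document}
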